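\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypoperator}[theorem]{Assumption on the operator}
\newtheorem{hypmap}[theorem]{Assumptions on the map}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sP}{\#\mathrm{P}}

\title[The limits of rigorous computation]{The limits of the rigorous computation of invariant densities in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

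\begin{document}

\begin{abstract}
Rigorous algorithms for the invariant density of a piecewise expanding map estimate the speed of mixing a posteriori, and their cost is a power of the inverse of the error. We show that in dimension two the first feature is unavoidable, and the second essentially so. We work with piecewise affine, uniformly expanding maps of the square, with rational coefficients and an explicit Lasota--Yorke inequality.

We prove that a set of parameters is the set where some family of such maps has a spectral gap if and only if it is effectively open. Moreover, ergodicity and mixing are undecidable, no computable a priori bound on the mixing time exists, and the density cannot be approximated within any computable time bound, even with an $L^1$ error of $0.99$.

We then construct one exponentially mixing map for which computing the invariant measure of rectangles is $\sP$-complete. For this map $N$ digits can be obtained in time $2^{O(N)}$, but not in time $2^{o(N/\log^2N)}$ unless the Exponential Time Hypothesis fails. Neither phenomenon occurs for the analogous maps of the interval.
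\end{abstract}

\maketitle

\section{Introduction}

The long term statistics of a piecewise expanding map are described by its absolutely continuous invariant probability measures (\emph{acips}). Their densities rarely have a closed form, so quantitative statements about them depend on algorithms which return an approximation together with a proved error bound. Such algorithms are well developed for maps of the interval \cite{L,GN,GMNP}, and the functional analysis behind them is available in higher dimension \cite{GB,Bu,Ts}. This paper asks how good any such algorithm can be in the plane.

\paragraph{\textbf{Two features of the known algorithms.}}
The framework of Galatolo, Monge, Nisoli and Poloni \cite{GMNP} starts from a Lasota--Yorke inequality and lets the computer estimate the speed of convergence to equilibrium on a coarse discretization. The method is \emph{a posteriori}: one does not know in advance which resolution will suffice. Its authors point out that an a priori estimate is difficult as soon as there is no Markov partition. Its cost is also \emph{algebraic}: the coarse-fine strategy lowers the time needed for an error $\varepsilon$ from about $\varepsilon^{-2}$ to about $\varepsilon^{-1}$. For analytic Markov maps, in contrast, the time is polynomial in the number of digits \cite{PJ,W}. One would like to know whether these two features belong to the method or to the problem.

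\paragraph{\textbf{Earlier negative results.}}
There are computable maps without computable invariant measures \cite{GHR}, and quadratic maps with computable parameter whose physical measure is not computable \cite{RY}. These examples are not uniformly hyperbolic, and the obstruction is stored in an infinite description, such as the digits of the parameter. Piecewise affine planar maps with a finite description can simulate Turing machines \cite{M,KCG}, but they do so by writing the tape in a contracting direction. Uniform hyperbolicity, on the other hand, leads to computable physical measures \cite{GHR} and obstructs robust simulation of universal machines \cite{CR}.

The closest work to ours concerns fractals. Dube \cite{D} proved that one cannot decide whether a planar self-affine set meets the diagonal, and Jolivet and Kari \cite{JK} developed his correspondence between such sets and automata with two tapes. We use this correspondence, and the classical fact that an automaton with two heads can check the history of a computation. Our results also have analogues in other fields: the undecidability of the spectral gap of quantum spin systems \cite{CPW}, and the hardness of integrating general polynomial time functions \cite{F,Ko}.

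\paragraph{\textbf{The present paper.}}
We consider piecewise affine expanding maps of the square with rational coefficients and known Lasota--Yorke constants. To our knowledge, no undecidability or hardness result was available for the invariant measures of this class. We prove two theorems.

The first shows that \emph{the a posteriori test is the only restriction on where mixing occurs}. If a map is mixing then a finite computation proves it, for the map and for nearby parameters. Hence the mixing parameters of a family form an effectively open set, that is, the union of a computably enumerable collection of open rational boxes. We show that every effectively open set arises. In particular there is one family, in which only the position of some discontinuity lines varies, for which mixing is undecidable and the mixing time has no computable bound.

The second shows that \emph{algebraic cost is close to optimal}, even for one fixed exponentially mixing map. Computing its invariant measure is $\sP$-complete. Under the Exponential Time Hypothesis, an error $\varepsilon$ cannot be reached in time $(1/\varepsilon)^{o(1/(\log\log(1/\varepsilon))^{2})}$.

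An expanding map cannot write a tape. It can only read the digits of the initial point $(x,y)$, and these describe a correct computation when $x=y$. The difficulty is that the diagonal has area zero, while its neighborhoods contain false computations. For the first theorem we feed the automaton with thin strips which accumulate on the diagonal and pass through the gaps between the false computations. For the second we run two copies of the automaton, so that false computations cancel exactly.

\noindent{\bf Structure of the paper and main results.}
Section \ref{sec:setting} fixes the class of maps and records what can be computed. Section \ref{sec:rooms} turns automata into expanding maps. Section \ref{sec:undec} proves the first main result, Theorem \ref{thm:A}, and the undecidability statements of Corollary \ref{cor:A}. Section \ref{sec:cost} proves the second, Theorem \ref{thm:B}. Section \ref{sec:final} discusses their scope.

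\begin{notation}
We write $X=[0,1]^2$, and $|E|$ for the area of $E$. Inclusions between subsets of $X$ are meant up to null sets. Functions on $X$ are extended by zero, and $\Var f$ is the total variation of $\nabla f$ on $\mathbb R^2$; thus $\norm f_{L^1}\le\Var f$. The space $BV_0$ consists of the functions of bounded variation and zero average. An integer base $\beta$ being fixed, $[w]$ is the interval of numbers whose expansion begins with the word $w$, and $0.w$ is its left endpoint. The length of $w$ is $|w|$.
\end{notation}

\section{The abstract setting}\label{sec:setting}

\begin{definition}
A \textbf{rational map} $T:X\to X$ is given by a finite partition of $X$ into convex polygons with rational vertices, called \textbf{pieces}. On each piece $T$ is affine, with rational coefficients and $\norm{DT^{-1}}<1$.

In a \textbf{rational family} $(T_t)_{t\in(0,1)^d}$ the affine branches do not depend on $t$. Each piece, possibly empty, is defined by a fixed finite list of rational affine inequalities in $(x,y,t)$, each of which involves $x$ or $y$.
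\end{definition}

\begin{hypoperator}\label{ass:LY}
The transfer operator $L$ satisfies, for given rational constants $A<1$ and $B$,
\[
\Var(Lf)\le A\Var f+B\norm f_{L^1}.
\]
For a family, $A$ and $B$ do not depend on $t$. We set $B'=B/(1-A)$.
\end{hypoperator}

\begin{definition}
We call $T$ \textbf{mixing} if for some $n$ we have $\Var(L^nf)\le\frac12\Var f$ for all $f\in BV_0$. The least such $n$ is the \textbf{mixing time} $\tau(T)$.
\end{definition}

Thus mixing means that $L$ has a spectral gap. We use the standard consequences of Assumption \ref{ass:LY} (see \cite{IM,GB}). There are finitely many ergodic acips, and their densities $\rho$ satisfy $\Var\rho\le B'$. Their supports $\{\rho>0\}$ are disjoint, and each splits into finitely many cyclically permuted parts. The map is mixing exactly when there is one ergodic acip with one part. Every forward invariant set of positive area carries an ergodic acip.

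\subsection{What can be computed}
The next three statements are routine, and serve to show in what sense our theorems are sharp. The first is a simple form of the tests in \cite{L,GN,GMNP}.

\begin{proposition}\label{prop:test}
For a rational family satisfying Assumption \ref{ass:LY}, the set of $t$ such that $T_t$ is mixing is effectively open. One algorithm approximates the invariant density to any precision for all rational $t$ in this set.
\end{proposition}

\begin{proof}
Let $P_h$ be the Ulam projection on the square grid of mesh $h$, so that $\norm{f-P_hf}_{L^1}\le h\Var f$. Let $e_i$ be the normalized indicators of the squares, and $C_{n,h}=\frac12\max_{i,j}\norm{L^n(e_i-e_j)}_{L^1}$. For $f\in BV_0$ we get $\norm{L^nf}_{L^1}\le(h+C_{n,h})\Var f$. Since $\Var(L^ng)\le A^n\Var g+B'\norm g_{L^1}$, we have $\tau(T)\le2n$ whenever
\begin{equation}\label{eq:test}
A^n(1+B')+B'(h+C_{n,h})<\tfrac12 .
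\end{equation}
In that case $\norm{L^{2nj}1-\rho}_{L^1}\le2^{-j}(4+B')$. Conversely, if $T$ is mixing then \eqref{eq:test} holds for $h$ small and $n$ large.

For rational $t$, the number $C_{n,h}$ can be computed exactly. The maps $T_t$ and $T_{t'}$ differ only on finitely many strips of width $O(|t-t'|)$, so $\norm{(L_t-L_{t'})f}_{L^1}\le K|t-t'|\Var f$ with an explicit $K$. By telescoping, $C_{n,h}$ has a computable Lipschitz constant in $t$. Hence \eqref{eq:test} defines an effectively open set, uniformly in $n$ and $h$.
\end{proof}

For a fixed mixing map with acip $\mu$, the \textbf{rectangle problem} is the following: given $N$ in unary and an axis-parallel rectangle $R$ with corners in $2^{-N}\mathbb Z^2$, compute $\mu(R)$ with error at most $2^{-N}$. Recall that $\sP$ is the class of functions counting the accepting runs of a nondeterministic polynomial time machine, and $\sP_1$ is its restriction to unary inputs \cite{V}.

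\begin{proposition}\label{prop:upper}
For a mixing rational map, the rectangle problem can be solved in time $2^{O(N)}$, and in polynomial time with one call to a $\sP$ function.
\end{proposition}

\begin{proof}
For some $n=O(N)$ the area $|T^{-n}R|$ is within $2^{-N-1}$ of $\mu(R)$. It is a sum, over $2^{O(N)}$ itineraries, of areas of convex polygons. Each of these can be computed to $O(N)$ digits in polynomial time.
\end{proof}

\begin{proposition}\label{prop:1d}
For piecewise affine expanding maps of the interval with rational coefficients, mixing is decidable and the mixing time has a computable bound. For each mixing map, $N$ digits of the measure of an interval can be computed in polynomial time.
\end{proposition}

\begin{proof}
An iterate with slopes larger than $2$ satisfies Assumption \ref{ass:LY} with explicit constants, so the test \eqref{eq:test} detects mixing and bounds $\tau$. If $T$ is not mixing, some $T^p$ has two ergodic acips, whose supports are finite unions of intervals \cite{LY}. For given $p$ and $j$, the existence of two disjoint forward $T^p$-invariant unions of at most $j$ intervals is decidable by Tarski's theorem. Running both searches decides mixing. Finally, $L^n1$ is a step function with $O(n)$ jumps, whose data are rationals with $O(n)$ bits.
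\end{proof}

\section{Expanding maps built from finite automata}\label{sec:rooms}

Let $b$ and $s$ be powers of $2$, and let $\beta=b^2$. Divide $X$ into $s^2$ equal squares, called \textbf{rooms}, and identify each with $[0,1]^2$ by a homothety. Divide each room into the $\beta^2$ \textbf{cells} $[i]\times[j]$, where $i,j$ are digits. Some rooms $H_1,\dots,H_r$ are called \textbf{homes}. Every room is attached to one home, and each home to itself. Let $X_i$ be the union of the rooms attached to $H_i$. A cell of $X_i$ is \textbf{plain} if it is a piece, mapped onto $H_i$ by $(x,y)\mapsto(\beta x,\beta y)\bmod1$.

\begin{hypmap}\label{ass:rooms}
There is an integer $\kappa$ with $\beta\ge(100\kappa)^4$ such that:
\begin{enumerate}
\item each cell is a union of at most $\kappa$ pieces;
\item each piece is mapped into one room, with $\norm{DT^{-1}}\le2/\beta$;
\item each cell $[i]\times[j]$ with $j\ge\beta^{3/4}$ is plain.
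\end{enumerate}
\end{hypmap}

\subsection{Establishing the ergodic properties}
In this subsection we suppose that Assumptions \ref{ass:rooms} hold.

\begin{lemma}\label{lem:LY}
With $A=8\kappa/\beta$ and $B=32\kappa s$, summing over the pieces,
\[
\sum_P\Var\big(L(1_Pf)\big)\le A\Var f+B\norm f_{L^1}.
\]
In particular Assumption \ref{ass:LY} holds.
\end{lemma}

\begin{proof}
Intersection with a convex set does not increase the perimeter of a set of finite area. By the coarea formula, $\Var(1_Pg)\le\Var g$ for every $g$. Let $(\chi_j)$ be the partition of unity by bilinear hat functions centered at the vertices of the cells. Then $\sum_j|\nabla\chi_j|\le4s\beta$, and each $\chi_j$ is nonzero on at most $4\kappa$ pieces. Hence
\[
\sum_P\Var(1_Pf)\le4\kappa\sum_j\Var(\chi_jf)\le4\kappa\big(\Var f+4s\beta\norm f_{L^1}\big).
\]
A change of variables gives $\Var(L(1_Pf))\le(2/\beta)\Var(1_Pf)$.
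\end{proof}

\begin{lemma}\label{lem:home}
If $|E|>0$ and $T^pE\subset E$ for some $p\ge1$, then $E$ contains a home.
\end{lemma}

\begin{proof}
We use twice that a convex set $K$ contains a disc of radius $|K|/\Per(K)$.

First we find a disc in $E$. Let $Z$ range over the cylinders of length $n$, which are convex. Iterating Lemma \ref{lem:LY} gives
\[
\sum_Z|Z|\,\frac{\Per(T^nZ)}{|T^nZ|}=\sum_Z\Var(L^n1_Z)\le4+B'.
\]
Put $\delta_0=|E|/(8+2B')$. The cylinders for which $T^nZ$ contains no disc of radius $\delta_0$ have total area at most $|E|/2$. Fix $\eta>0$. By martingale convergence, for large $n$ the cylinders with $|Z\setminus E|<\eta|Z|$ have total area greater than $|E|/2$. Taking $n$ a multiple of $p$, we obtain a disc $\Delta$ of radius $\delta_0$ with $|\Delta\setminus E|\le\eta$. Letting $\eta\to0$, compactness gives a disc contained in $E$.

Now we let a disc grow, measuring lengths in room coordinates. A disc of radius $\delta\le1/(2\beta)$ meets at most $4\kappa$ pieces. One of the intersections has area at least $\pi\delta^2/(4\kappa)$ and perimeter at most $2\pi\delta$, so it contains a disc of radius $\delta/(8\kappa)$. Its image contains a disc of radius $\beta\delta/(16\kappa)\ge2\delta$ inside one room. Repeating, some iterate contains a disc of radius $1/(32\kappa)$ inside one room. The cell containing its center lies in that disc, and is plain by (3). The next iterate therefore contains a home $H$. So do all later iterates, because $TH\supset H$.
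\end{proof}

\begin{corollary}\label{cor:home}
The support of each ergodic acip contains a home. The map is mixing if and only if it has exactly one ergodic acip.
\end{corollary}

\begin{proof}
Each cyclic part contains a home $H$. As $TH\supset H$, there is only one part.
\end{proof}

\subsection{Readers}

\begin{definition}
A \textbf{reader} is a finite directed graph. Its vertices are called states, and there is an initial state $q_0$ with no incoming edge. Each edge, or transition, is labelled by a pair $(u,v)$ of nonempty words in digits smaller than $\beta^{3/4}$. The rectangles $[u]\times[v]$ of the transitions leaving a given state are disjoint. A transition may also carry a \textbf{test}, which is an inequality $x+by<t_l$ or $x+by>t_l$.
\end{definition}

To realize a reader inside a map we give a room to each state. The rectangle $[u]\times[v]$ of a transition is sent onto the room of its target by
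\[
(x,y)\mapsto(\beta^{|u|}x,\beta^{|v|}y)\bmod1 .
\]
We say that the transition reads $u$ from $x$ and $v$ from $y$. The part of the rectangle which fails the test, if any, is sent by the same formula to the home instead.

We always complete the definition of a map by the following rule. A cell on which nothing has been prescribed is plain. If the map has been prescribed on some rectangles in a cell, the rest of the cell is cut into rectangles, and each is sent onto the home by a diagonal affine map.

\begin{example}[The reader of a Turing machine]\label{ex:TM}
Consider a nondeterministic machine with one tape, infinite to the right and initially blank. Its configuration at time $n$ is the word $c_n$ formed by the first $n+1$ tape symbols, with the state inserted before the scanned symbol. Tape symbols, states and a separator $\#$ are represented by distinct digits.

The first transition reads $\#$ from $x$ and $\#c_0\#$ from $y$. The reader then works in \textbf{rounds}. In a round it reads $c\#$ from $x$ and $c'\#$ from $y$, where $|c'|=|c|+1$. Each transition reads one digit from each coordinate, except that the last one reads two from $y$. The round can be completed only if $c'$ is a successor of the configuration $c$. A deterministic finite automaton can check this while reading $c\#$ and $c'$ in parallel. There is at most one transition in each cell.
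\end{example}

\subsection{The generator}\label{sec:gen}
A reader is entered through a further room $G$, with coordinates $(\xi,\zeta)$. The \textbf{loop} sends $[00]\times[0]\subset G$ onto $G$ by $(\xi,\zeta)\mapsto(\beta^2\xi,\beta\zeta)$. It divides the slope $\sigma=\zeta/\xi$ by $\beta$. On the cell $[1]\times[0]$ we set
\begin{equation}\label{eq:exit}
y=\beta\xi-1,\qquad x=y+\beta\zeta=y+\sigma(1+y).
\end{equation}
The \textbf{exit triangle} $\{x<1\}$ is sent by $(x,y)$ onto the half $\{x>y\}$ of the room $q_0$. The \textbf{overflow triangle} $\{x>1\}$ is sent by $(x-1,y)$ onto the half $\{x<y\}$ of a room to be specified. All these branches satisfy $\norm{DT^{-1}}\le2/\beta$.

\section{Prescribing the ergodic components}\label{sec:undec}

A \textbf{closed class} of a directed graph is a strongly connected component which no edge leaves.

\begin{theorem}\label{thm:A}
For $i\ne j$ in $\{1,\dots,r\}$, let $U_{ij}\subset(0,1)^d$ be effectively open. Let $\Gamma_t$ be the graph on $\{1,\dots,r\}$ with an edge $i\to j$ when $t\in U_{ij}$. There are a rational family satisfying Assumption \ref{ass:LY} and a partition of $X$ into unions of squares $X_1,\dots,X_r$ such that, for every $t\in(0,1)^d$:
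\begin{enumerate}
\item the ergodic acips of $T_t$ are in bijection with the closed classes of $\Gamma_t$, and the measure of the class $C$ is carried by $\bigcup_{i\in C}X_i$;
\item $T_t$ is mixing if and only if $\Gamma_t$ has exactly one closed class.
\end{enumerate}
In particular, $U\subset(0,1)^d$ is the set of mixing parameters of a rational family satisfying Assumption \ref{ass:LY} if and only if $U$ is effectively open.
\end{theorem}

\begin{corollary}\label{cor:A}
There is a rational family $(T_t)_{t\in(0,1)}$ satisfying Assumption \ref{ass:LY} such that, for rational $t$:
\begin{enumerate}
\item it is undecidable whether $T_t$ is mixing, and whether its acip is unique;
\item no computable function $\mathbb Q\to\mathbb N$ bounds $\tau(T_t)$ at the mixing parameters;
\item if an algorithm returns, for each mixing $t$, a rational polygonal step function $g_t$ with $\norm{g_t-\rho_t}_{L^1}<1$, then no computable function $\mathbb Q\to\mathbb N$ bounds its running time at these parameters.
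\end{enumerate}
\end{corollary}

Here $\rho_t$ is the invariant density. Note that $g_t=0$ has error exactly $1$.

\begin{proof}
Let $K_1,K_2\subset\mathbb N$ be disjoint computably enumerable sets which no decidable set separates. Let $I_n=(2^{-n-1},2^{-n})$, with midpoint $t_n$. Apply the theorem with $r=2$, $U_{21}=\bigcup_{n\in K_1}I_n$ and $U_{12}=\bigcup_{n\in K_2}I_n$. At $t_n$, both properties in (1) are equivalent to $n\in K_1\cup K_2$, which is undecidable.

If $n\in K_i$, then $\rho_{t_n}$ is carried by $X_i$. So $\int_{X_1}g_{t_n}-\int_{X_2}g_{t_n}$ is positive for $n\in K_1$ and negative for $n\in K_2$. Stopping the algorithm at a computable time bound would separate $K_1$ from $K_2$, which proves (3). Finally, $\norm{L^m1-\rho}_{L^1}\le2^{-j}(4+B')$ for $m\ge j\tau$, so (3) implies (2).
\end{proof}

The proof of the theorem requires two ingredients. The first lets a set of positive area play the role of the diagonal.

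\begin{lemma}\label{lem:guard}
Suppose that $x-y\in\beta^{-k}(\frac14,\frac12)$ for some integer $k$, and that the first $\ell$ digits of $x$ and of $y$ are smaller than $\beta/4$. Then their first $\ell-1$ digits coincide.
\end{lemma}

\begin{proof}
Suppose the first difference is at position $j<\ell$. The tails of $x$ and $y$ after that position lie in $[0,\frac14]$, so $\frac34\le\beta^j|x-y|\le\frac\beta4$. But $\beta^{j-k}(\frac14,\frac12)$ lies in $(0,\frac12)$ if $j\le k$, and in $(\frac\beta4,\infty)$ if $j>k$.
\end{proof}

\subsection{A machine which measures the parameter}
The second ingredient compares $t$ with arbitrary $\beta$-adic numbers while using only small digits, as Lemma \ref{lem:guard} demands. Call the digits $0,\dots,b-1$ \textbf{numerals}. Every $p\in[0,1)\cap\beta^{-M}\mathbb Z$ can be written as $p=0.e+b\cdot0.e'$, where $e,e'$ are words of $M$ numerals.

We include the numerals among the tape symbols of a machine, and allow it \textbf{query states}, each labelled by $(l,<)$ or $(l,>)$. In such a state the head is to the right of the maximal prefix $e$ of numerals on the tape. The next step replaces $e$ by an arbitrary word $e'$ of numerals of the same length $M$. The \textbf{value} of the query is $p=0.e+b\cdot0.e'$. The machine can impose any value by writing $e$ beforehand and checking $e'$ afterwards.

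Such steps can still be checked as in Example \ref{ex:TM}. When the block just read from $y$ contains a query state, we attach the corresponding test $x+by<t_l$ or $x+by>t_l$ to the first transition of the next round. If at that moment $x\in[e]$ and $y\in[e']$, then
\begin{equation}\label{eq:query}
p\le x+by\le p+\beta^{1-M}.
\end{equation}

For each $i$, let $\mathcal M_i$ be the following machine. It chooses $j\ne i$ and a box $J_1\times\dots\times J_d$ in the enumeration of $U_{ij}$. It chooses $M$ and numbers $p_l<p_l'$ in $\beta^{-M}\mathbb Z$ with $[p_l,p_l'+\beta^{1-M}]\subset J_l$. For each $l$ it makes a query $(l,<)$ of value $p_l$ and a query $(l,>)$ of value $p_l'$. It then enters a state $f_j$ and stays there.

This is a fixed program working in binary, together with $O(b\log b)$ states which convert numerals to and from binary. For large $b$, its symbols and states can thus be represented by digits smaller than $\beta^{3/4}=b^{3/2}$. We modify its reader so that, once $f_j$ has been read from $x$, the next transition leads to a terminal state $j$.

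\begin{lemma}\label{lem:machine}
Run the reader of $\mathcal M_i$ on a point $(x,y)$ of the room $q_0$.
\begin{enumerate}
\item If $x-y\in\beta^{-k}(\frac14,\frac12)$ for some $k$ and the terminal state $j$ is reached, then $t\in U_{ij}$.
\item If $t\in U_{ij}$, there is a word $w$ such that every point of $[w]\times[w]$ reaches the terminal state $j$, after reading exactly $w$ from $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apart from its last digit, the word read from $x$ is $\#a_0\#\cdots\#a_{n-1}\#a$, where $a$ ends with $f_j$. The word read from $y$ is at least as long as the word read from $x$. It begins with $\#c_0\#\cdots\#c_n\#$, where $c_{m+1}$ is a successor of $a_m$. By Lemma \ref{lem:guard}, $a_m=c_m$ for $m<n$ and $a$ is a prefix of $c_n$. So $c_0,\dots,c_n$ is a computation which reaches $f_j$. All its tests were passed, and \eqref{eq:query} gives $p_l<t_l<p_l'+\beta^{1-M}$. Hence $t_l\in J_l$ for every $l$.

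(2) Choose a box containing $t$, and then $M,p_l,p_l'$ as above with $p_l+\beta^{1-M}<t_l<p_l'$. Put the resulting word $\#c_0\#c_1\#\cdots$ in both coordinates, and let $w$ be the part which is read from $y$. Each tested block lies within $w$. By \eqref{eq:query}, all points of $[w]\times[w]$ pass all tests.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Attach to each home $H_i$ a generator $G_i$ and the reader of $\mathcal M_i$, using $H_j$ as the room of the terminal state $j$. Send the overflow triangle to $H_i$. On the cell $[0]\times[0]$ of $H_i$, multiply by $\beta$; send the points of slope in $(\frac14,\frac25)$ to $G_i$, and the others to $H_i$. Attach unused rooms to $H_1$. This defines a rational family. For large $b$ it satisfies Assumptions \ref{ass:rooms} with $\kappa=4$, for all $t$. Fix $t$ and let $R_i=\bigcup_{n\ge0}T_t^nH_i$.

An orbit starting in a home can visit $G_i$ only at points of slope in $\bigcup_{k\ge0}\beta^{-k}(\frac14,\frac25)$, and all these points belong to $R_i$. If the orbit then makes the first transition of the reader, we have $y<\frac14$, and \eqref{eq:exit} gives $x-y\in\beta^{-k}(\frac14,\frac12)$. By Lemma \ref{lem:machine}(1), it can pass from $X_i$ to $X_j$ only if $i\to j$. Hence $R_i$ lies in the union of the $X_j$ with $j$ accessible from $i$.

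Conversely, let $i\to j$ and take $w$ from Lemma \ref{lem:machine}(2). Put $y=0.w111\dots$ and $x=y+\frac13\beta^{-k}(1+y)$. For large $k$, a neighborhood of this point of $q_0$ lies in $R_i\cap([w]\times[w])$. So $R_i$ contains an open subset of $H_j$ which meets the line $y=0.111\dots$. It therefore contains a square $[u]\times[1^n]$ of $H_j$ with $|u|=n$. This square passes through plain cells for $n$ steps and then covers $H_j$. Thus $R_j\subset R_i$.

It follows that $R_i$ is the same set $R_C$ for all $i$ in a closed class $C$. The sets $R_C\subset\bigcup_{i\in C}X_i$ are disjoint and forward invariant, so each carries an ergodic acip. On the other hand, the support of any ergodic acip contains a home by Corollary \ref{cor:home}. It therefore contains some $R_C$, and equals it by ergodicity. This proves (1), and (2) follows from Corollary \ref{cor:home}.

For the last assertion, take $r=2$, $U_{12}=U$ and $U_{21}=\emptyset$. The converse is Proposition \ref{prop:test}.
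\end{proof}

\begin{remark}
The parameters with two acips can form a Cantor set of positive measure. There is also a family which is mixing exactly when $t$ is smaller than Chaitin's halting probability.
\end{remark}

\begin{remark}
Loss of ergodicity has been proved by computer through the construction of disjoint forward invariant unions of polytopes \cite{Fe}. Such certificates do not always exist. If every non-mixing map with rational $t$ in Corollary \ref{cor:A} had two disjoint forward invariant finite unions of polygons, the argument of Proposition \ref{prop:1d} would decide mixing.
\end{remark}

\section{The cost of the computation for a fixed map}\label{sec:cost}

We now fix the map, so that the mixing time is a known constant. The Exponential Time Hypothesis (ETH) asserts that $3$-SAT requires time exponential in the number of variables. By \cite{IPZ}, it implies that formulas with $n$ clauses cannot be decided in time $2^{o(n)}$.

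\begin{theorem}\label{thm:B}
Let $g\in\sP_1$. There is a mixing rational map $T$ satisfying Assumption \ref{ass:LY}, with acip $\mu$, such that:
\begin{enumerate}
\item the rectangle problem for $T$ is $\sP$-complete under polynomial time Turing reductions;
\item $g(n)$ can be computed in time polynomial in $n$ from polynomially many digits of the single number $\int_Xx\,d\mu$;
\item satisfiability of a $3$-CNF formula with $n$ clauses reduces in polynomial time to two instances of the rectangle problem with $N=O(n\log^2n)$.
\end{enumerate}
In particular, under ETH the rectangle problem for $T$ cannot be solved in time $2^{o(N/\log^2N)}$.
\end{theorem}

Taking $g$ complete for $\sP_1$ \cite{V}, the mean of $\mu$ is $\sP_1$-hard. We first obtain an exact formula for the invariant measure attached to a reader, and then choose the reader.

\subsection{A map with two sheets}\label{sec:sheets}
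Fix an integer $\alpha$, and call the digits $2,\dots,\alpha-1$ symbols; one of them is $\#$. We consider readers without tests which read symbols from $y$, and digits $a+ba'$ with $0\le a,a'<\alpha$ from $x$. We write such a digit as a pair $(a,a')$, and call its entries the \textbf{main} and \textbf{delayed} tracks. Described in terms of pairs, the reader does not depend on $b$.

We require it to work in rounds. A first transition reads $\#$ on the main track and a word $\#c_0\#$ from $y$. Each round then reads, from the main track and from $y$, a block without separators followed by $\#$. Terminal states are entered at the end of a round.

Define a map $\bar T$ with one home $H$, one generator $G$ and the rooms of the reader. The cell $[0]\times[0]$ of $H$ is sent onto $G$ by multiplication by $\beta$, and the overflow triangle is sent to $q_0$. We add a room $E$. In one terminal room $q_2$, all cells of the rows $y\in[0]$ and $y\in[1]$ are sent onto $E$ by multiplication by $\beta$ modulo $1$.

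To obtain $T$, replace each room $q\ne H$ by two rooms $q^+$ and $q^-$. Points move as under $\bar T$ and keep their sign, with three exceptions:
\begin{itemize}
\item a point entering $G$ from $H$ takes the sign of $\zeta-\xi/b$;
\item a point of the overflow triangle takes the sign $-$;
\item a point of the row $y\in[1]$ of $q_2^\pm$ changes sign as it enters $E$.
\end{itemize}
Place $q^+$ and $q^-$ in the same column of $X$, except that $E^+$ is one column to the right of $E^-$. Unused rooms consist of plain cells. Since $\kappa$ does not depend on $b$, Assumptions \ref{ass:rooms} hold for large $b$. There is one home, so $T$ is mixing by Corollary \ref{cor:home}.

Write $\mu_q^\pm$ for the restriction of $\mu$ to $q^\pm$, in room coordinates. For a terminal state $q$ and a word $z$, set
\[
D_q(z)=\mu_q^+([z]\times[0])-\mu_q^+([z]\times[1]).
\]
For a word $v=v_1\cdots v_n$ of symbols and $k\ge1$, let $v^{(k)}$ be the word with digits $v_i+bv_{i-k}$ for $1\le i\le n$, where $v_0=1$ and $v_i=0$ for $i<0$.

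\begin{lemma}\label{lem:formula}
The measures $\mu|_H$ and $\mu_q^++\mu_q^-$ have constant rational densities. Let $\gamma>0$ be the density on $H$. Suppose that $z$ is empty, or that its main track contains $\#$ once, at the end. Then, for each terminal state $q$,
\begin{equation}\label{eq:formula}
D_q(z)=\sum_{k\ge1}\gamma_k\sum_\pi\beta^{-2|v_\pi|},\qquad\gamma_k=\gamma\beta^{-3k-3}(1+b\beta^{-k}).
\end{equation}
The inner sum runs over the paths $\pi$ from $q_0$ to $q$, reading words $u_\pi$ from $x$ and $v_\pi$ from $y$, such that $u_\pi z$ is a prefix of $v_\pi^{(k)}$.
\end{lemma}

\begin{proof}
Every piece of $\bar T$ is mapped onto a room, except for the two triangles, which together cover $q_0$ with the same Jacobian. So $\bar T$ acts by a rational stochastic matrix on the measures with constant density in each room. Forgetting signs takes $T$ to $\bar T$, and $\mu$ is the limit of the iterates of normalized area on $H$. This gives the first claim. We have $\gamma>0$ by Corollary \ref{cor:home}.

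By ergodicity, $\mu$ is recovered from $\mu|_H$ by following the mass until it returns to $H$. Mass which makes $k-1$ loops in $G$ has density $\gamma\beta^{-3k+1}$ there, and has sign $+$ where $\sigma>b\beta^{-k}$. By \eqref{eq:exit} and the rule for the overflow triangle, the density on $q_0^+$ is
\[
\gamma\sum_{k\ge1}\beta^{-3k-1}1_{\{x>\Phi_k(y)\}},\qquad\Phi_k(y)=y+b\beta^{-k}(1+y).
\]
Hence $D_q(z)$ is the sum, over all $k$ and all paths to $q$, reading words $(u,v)$, of $\gamma\beta^{-3k-1}$ times
\begin{equation}\label{eq:diff}
\big|([uz]\times[v0])\cap\{x>\Phi_k(y)\}\big|-\big|([uz]\times[v1])\cap\{x>\Phi_k(y)\}\big|.
\end{equation}
For $y\in[v0]\cup[v1]$ there are no carries, because
\[
0\le\beta^{|v|}\big(\Phi_k(y)-0.v^{(k)}\big)\le(2+b\alpha)/\beta<1 .
\]
Thus $\Phi_k(y)\in[v^{(k)}]$. If neither of $uz$ and $v^{(k)}$ is a prefix of the other, the sign of $x-\Phi_k(y)$ is the same throughout both rectangles, and \eqref{eq:diff} vanishes. The word $v^{(k)}$ cannot be a proper prefix of $uz$, since $v$ has one more separator than the main track of $u$. In the remaining case $[v^{(k)}]\subset[uz]$. As $[v1]$ is the translate of $[v0]$ by its length $\beta^{-|v|-1}$, the difference \eqref{eq:diff} equals $(1+b\beta^{-k})\beta^{-2|v|-2}$.
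\end{proof}

On the paths counted in \eqref{eq:formula}, each round finds on the main track the block which the previous round read from $y$. We may therefore say that a round \emph{reads} a block and \emph{writes} the next one. The delayed track shows the symbol $k$ places behind the one being read.

\subsection{Checking a formula in almost linear length}\label{sec:sat}
The history of a Turing machine is too long to give part (3) of the theorem. We use the delayed track to sort data instead.

A \textbf{sweep} is a round performed by a nondeterministic finite transducer. Each move reads between one and four digits and writes between one and four symbols. The last move reads and writes $\#$, and is determined by the state. We tag every other written symbol with the name of the move which writes it, and ignore tags when reading. Then the transitions leaving a state have disjoint rectangles, so a program made of sweeps defines a reader.

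A \textbf{record} is a word enclosed in brackets. It contains the binary name of a variable, the sign of a literal, a truth value for the variable, and a flag. The bits of the name can carry marks. Starting from a block of one blank, the program is as follows.
\begin{enumerate}
\item Make any number of sweeps, each replacing every blank by one or two blanks.
\item Keeping the length, write an arbitrary list of records followed by blanks.
\item Check that the names have equal length and are in nondecreasing order, and that consecutive records with the same name have the same value. For this, each sweep marks the first unmarked bit of every name and compares it with the bit just marked in the previous record. The flag stores whether the two names have agreed so far. A last sweep compares the values.
\item Make any number of \textbf{shuffles}. In a shuffle, when an opening bracket appears on either track, the transducer may copy that entire record, one symbol at a time. When it is not copying, each move reads one to four digits and writes one to four blanks.
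\item Check that the records form consecutive triples, each containing a true literal. Overwrite the values with a neutral symbol.
\item Copy the block twice, with moves which depend only on the untagged symbol copied. Enter a terminal state $q_3$.
\end{enumerate}
The first transition reads the digit $(\#,0)$ from $x$, which is compatible with every $k\ge2$.

\begin{lemma}\label{lem:sat}
From a $3$-CNF formula $F$ with $n\ge2$ clauses, one can compute in polynomial time a word $z_F$ of length $O(n\log n)$ with the following property. If $F$ is unsatisfiable then $D_{q_3}(z_F)=0$. If $F$ is satisfiable then $D_{q_3}(z_F)\ge2^{-Cn\log^2n}$, where $C$ does not depend on $F$.
\end{lemma}

\begin{proof}
Use one record for each of the $3n$ occurrences of a literal, with names of $\lambda=\lceil\log_23n\rceil$ bits. Let $S=O(n\log n)$ be the total length of the records, and let $k=4S$. Given an assignment, we describe a run with delay $k$. Step (1) reaches length $3k$ in $O(\log n)$ sweeps. Step (2) writes the records sorted by name, and step (3) takes $O(\log n)$ sweeps.

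Suppose that a block has length $3k$ and that its records lie in the first $k$ places. We claim that one shuffle can move any chosen subset of records in front of the others, preserving the order within each part. In the first $k$ places, copy the chosen records from the main track. In the next $k$ places, copy the others from the delayed track. Cross each gap reading four digits for each blank written, except possibly in its last move. The length written so far is at most
\[
S+2k/4+(3n+1)\le k .
\]
While reading the last $k$ places, write enough blanks to restore the length $3k$. This proves the claim. By radix sort on the target positions, $\lambda$ shuffles put the records in the order in which they occur in $F$.

The positions of the records never depend on the assignment. The two blocks of step (6) contain no values, and are longer than $k$. So if $v$ is the whole word written, the last $3k+1$ digits of $v^{(k)}$ depend only on $F$. Call this word $z_F$. It can be computed by carrying out the run with arbitrary values and omitting the check in step (5).

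If the assignment satisfies $F$, the run is a path counted in \eqref{eq:formula}, with $|v|=O(k\log n)$. All terms there are nonnegative, and the lower bound follows.

Conversely, consider any path counted in $D_{q_3}(z_F)$, with any delay. Each record written by a shuffle is a copy of a record written earlier. By induction, its name, sign and value come from the list checked in step (3). The values therefore define an assignment. The last block lists the literals of $F$, so by step (5) this assignment satisfies $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal M$ be a Turing machine, with at most two successors for each configuration, which chooses between two tasks.

In the first task it guesses a Boolean formula $F$ and an assignment. If the assignment satisfies $F$, it halts in a state $f_1$. By erasing its work and keeping a clock, it does so at a time $p(|F|)$ and in a configuration $c_F$ computable from $F$ in polynomial time. Here $p$ is a polynomial, and each satisfying assignment gives exactly one computation.

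In the second task it guesses $n$ in unary and runs the machine which defines $g$. On accepting runs it halts in a state $f_2$ at time $p'(n)$, where $p'$ is a strictly increasing polynomial.

Take the reader of $\mathcal M$ from Example \ref{ex:TM}, acting on the main track. It enters the terminal state $q_i$ at the end of a round which writes a block containing $f_i$. Its first transition reads $(\#,1)$ from $x$, which forces $k=1$ in \eqref{eq:formula}. Join it at $q_0$ with the reader of Section \ref{sec:sat}, and let $T$ be the map of Section \ref{sec:sheets}.

Part (3) is Lemma \ref{lem:sat}, because $D_{q_3}(z_F)$ is the difference of the measures of two dyadic rectangles. An algorithm with time $2^{o(N/\log^2N)}$ would then decide $3$-SAT in time $2^{o(n)}$.

The paths to $q_1$ or $q_2$ with $u_\pi$ a prefix of $v_\pi^{(1)}$ correspond bijectively to the halting computations of $\mathcal M$. For a computation of $m$ steps, $|v_\pi|=\ell_m:=1+\sum_{i=0}^m(i+3)$. Let $z$ be the word with main track $c_F\#$ and delayed track $\#c_F$. By \eqref{eq:formula},
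\[
D_{q_1}(z)=\gamma_1\beta^{-2\ell_{p(|F|)}}\cdot(\text{number of satisfying assignments of }F).
\]
Counting satisfying assignments is $\sP$-complete \cite{V}. With Proposition \ref{prop:upper}, this proves (1).

For (2), let $a_m\le2^m$ be the number of computations which halt in $f_2$ at time $m$, so that $a_{p'(n)}=g(n)$. The rule for entering $E$ gives
\[
\mu(E^+)=D_{q_2}(\emptyset)+(\mu_{q_2}^++\mu_{q_2}^-)([0,1]\times[1]),
\]
and the last term is rational. By the placement of the rooms and the first claim of Lemma \ref{lem:formula}, $\int_Xx\,d\mu-\mu(E^+)/s$ is also rational. Hence, for a fixed rational number $c$,
\[
\int_Xx\,d\mu=c+\frac{\gamma_1}{s}\,\Sigma,\qquad\Sigma=\sum_ma_m\beta^{-2\ell_m}.
\]
Since $\ell_m-\ell_{m-1}=m+3$, the terms after the $m$-th contribute less than $\frac14$ to $\beta^{2\ell_m}\Sigma$. So $a_m$ is the residue modulo $\beta^{2(m+3)}$ of the integer nearest to $\beta^{2\ell_m}\Sigma$. It is thus obtained from $O(m^2)$ digits of the mean.
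\end{proof}

\section{Final remarks and considerations}\label{sec:final}

In the plane, the constants of a Lasota--Yorke inequality and an exact finite description of the map give no computable control of the convergence to equilibrium. Any general algorithm must search for a certificate without knowing when it will be found, as the coarse-fine strategy does. This conclusion is unconditional. Once the certificate is found, a cost algebraic in the error is achievable. Under ETH, its exponent cannot be reduced by much more than a factor $(\log\log(1/\varepsilon))^2$; we do not know whether this factor can be removed. By Proposition \ref{prop:1d}, two is the least dimension in which either obstruction appears for piecewise affine maps.

Our maps are discontinuous and built for the purpose, and the lower bounds concern the worst case. They do not exclude fast algorithms for particular families, or for systems smoothed by noise \cite{BGR}. We leave open whether the same results hold for continuous piecewise affine expanding maps, and whether ergodicity remains undecidable when the map preserves area.

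\begin{thebibliography}{99}
\bibitem{BGR} M. Braverman, A. Grigo, C. Rojas, \emph{Noise vs computational intractability in dynamics}, ITCS 2012, 128--141.
\bibitem{Bu} J. Buzzi, \emph{Absolutely continuous invariant probability measures for arbitrary expanding piecewise $\mathbb R$-analytic mappings of the plane}, Ergodic Theory Dynam. Systems 20 (2000).
\bibitem{CR} J. Cotler, S. Rezchikov, \emph{Computational dynamical systems}, FOCS 2024.
\bibitem{CPW} T. Cubitt, D. P\'erez-Garc\'ia, M. Wolf, \emph{Undecidability of the spectral gap}, Nature 528 (2015).
\bibitem{D} S. Dube, \emph{Undecidable problems in fractal geometry}, Complex Systems 7 (1993).
\bibitem{Fe} B. Fernandez, \emph{Computer-assisted proof of loss of ergodicity by symmetry breaking in expanding coupled maps}, Ann. Henri Poincar\'e 21 (2020).
\bibitem{F} H. Friedman, \emph{The computational complexity of maximization and integration}, Adv. Math. 53 (1984).
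\bibitem{GHR} S. Galatolo, M. Hoyrup, C. Rojas, \emph{Dynamics and abstract computability: computing invariant measures}, Discrete Contin. Dyn. Syst. 29 (2011).
\bibitem{GMNP} S. Galatolo, M. Monge, I. Nisoli, F. Poloni, \emph{A general framework for the rigorous computation of invariant densities and the coarse-fine strategy}, arXiv:2212.05017.
\bibitem{GN} S. Galatolo, I. Nisoli, \emph{An elementary approach to rigorous approximation of invariant measures}, SIAM J. Appl. Dyn. Syst. 13 (2014).
\bibitem{GB} P. G\'ora, A. Boyarsky, \emph{Absolutely continuous invariant measures for piecewise expanding $C^2$ transformations in $\mathbb R^N$}, Israel J. Math. 67 (1989).
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. 63 (2001).
\bibitem{IM} C. Ionescu Tulcea, G. Marinescu, \emph{Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math. 52 (1950).
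\bibitem{JK} T. Jolivet, J. Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, arXiv:1401.0705.
\bibitem{Ko} K.-I Ko, \emph{Complexity Theory of Real Functions}, Birkh\"auser, 1991.
\bibitem{KCG} P. Koiran, M. Cosnard, M. Garzon, \emph{Computability with low-dimensional dynamical systems}, Theoret. Comput. Sci. 132 (1994).
\bibitem{LY} T.-Y. Li, J. Yorke, \emph{Ergodic transformations from an interval into itself}, Trans. Amer. Math. Soc. 235 (1978).
\bibitem{L} C. Liverani, \emph{Rigorous numerical investigation of the statistical properties of piecewise expanding maps. A feasibility study}, Nonlinearity 14 (2001).
\bibitem{M} C. Moore, \emph{Unpredictability and undecidability in dynamical systems}, Phys. Rev. Lett. 64 (1990).
\bibitem{PJ} M. Pollicott, O. Jenkinson, \emph{Computing invariant densities and metric entropy}, Comm. Math. Phys. 211 (2000).
\bibitem{RY} C. Rojas, M. Yampolsky, \emph{Ulam meets Turing: constructing quadratic maps with non-computable SRB measures}, arXiv:2501.00006.
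\bibitem{Ts} M. Tsujii, \emph{Absolutely continuous invariant measures for expanding piecewise linear maps}, Invent. Math. 143 (2001).
\bibitem{V} L. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979).
\bibitem{W} C. Wormell, \emph{Spectral Galerkin methods for transfer operators in uniformly expanding dynamics}, Numer. Math. 142 (2019).
\end{thebibliography}

\end{document}
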